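\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\eval}{eval}

\title{A Short Proof That Low-Degree Polynomials Are Good Extractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alrabiah, Goodman, Mosheiff, and Ribeiro (RANDOM 2025) showed that a random
low-degree polynomial over $\F_2$ is a good randomness extractor. We give short,
self-contained proofs of both of their main theorems, at full strength.
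\begin{enumerate}
\item \textbf{Any fixed source.} On a source of min-entropy $k$, a random degree $d$
polynomial has bias $2^{-\Omega(k/d)}$, except with probability
$2^{-\Omega(\binom{k}{\le d})}$. We prove this by an encoding argument, without
assuming the case of a uniform input.
\item \textbf{All sumset sources at once.} A random degree $d$ polynomial is an
$\eps$-extractor for $n$-bit sumset sources of min-entropy
$32d(n/\eps^2)^{1/\lfloor d/2\rfloor}$. The original proof approximates each source
by a convex combination of structured sources, through a correlated sampling
process. We replace that reduction by two averaging steps and the pigeonhole
principle.
\end{enumerate}
Both proofs rest on one elementary interpolation lemma. The only outside result we
use is Hoeffding's inequality.
\end{abstract}

\section{Introduction}

This note looks for a short answer to the following question:
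\begin{center}
\emph{Why is a random low-degree polynomial unbiased on weakly random inputs?}
\end{center}
A \emph{random degree $d$ polynomial} is a uniform element $f$ of the vector space of
polynomial functions $\F_2^n\to\F_2$ of degree at most $d$. Its bias on a random
variable $\X\sim\F_2^n$ is
\[
\bias_\X(f):=\E_{x\sim\X}\big[(-1)^{f(x)}\big].
\]
For uniform $\X$, Ben-Eliezer, Hod, and Lovett \cite{BHL12} proved that the bias is
$2^{-\Omega(n/d)}$ in absolute value, except with probability
$2^{-\Omega(\binom{n}{\le d})}$. Weakly random inputs are the subject of extractor
theory.

\subsubsection*{Randomness extractors}

We call $\X\sim\F_2^n$ an \emph{$(n,k)$-source} if it takes no value with probability
above $2^{-k}$. A function $f:\F_2^n\to\F_2$ is an \emph{$\eps$-extractor} for a
family of sources if $|\bias_\X(f)|\le2\eps$ for each member $\X$. Equivalently,
$f(\X)$ is within statistical distance $\eps$ of a fair bit.

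No function extracts from all $(n,n-1)$-sources, so the family must be restricted.
One option is to make it small. Another is to ask for structure, as in the family of
\emph{$(n,k)$-sumset sources} \cite{CL16}: these are the sums $\X+\Y$ of two
independent $(n,k)$-sources. This family is far too large for a direct union bound.
Alrabiah, Goodman, Mosheiff, and Ribeiro \cite{AGMR25} showed that random low-degree
polynomials succeed in both settings.

\subsection{Our results}

We reprove the two main theorems of \cite{AGMR25}, keeping their numbering. The
theorems are theirs, and our contribution is the proofs.

\subsubsection{Small families}

\begin{theorem}[Any fixed source]\label{thm:single}
Let $c=2^{-25}$, let $1\le d\le k\le n$ be integers, and let $\X$ be an
$(n,k)$-source. A random degree $d$ polynomial $f:\F_2^n\to\F_2$ satisfies
\[
\Pr_f\big[|\bias_\X(f)|>2^{-ck/d}\big]\le2^{-c\binom{k}{\le d}}.
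\]
\end{theorem}

A union bound then handles any family of at most $2^{(c/2)\binom{k}{\le d}}$ sources.
The original statement assumes $d\le(1-\delta)k$ and lets $c$ depend on $\delta$. Its
proof is a reduction to the theorem of \cite{BHL12}. Ours does not use that theorem,
and recovers it as the case $k=n$.

\subsubsection{Sumset sources}

Our main focus is the second theorem.

\begin{theorem}[All sumset sources at once]\label{thm:sumset}
Let $2\le d\le k\le n$ be integers, let $0<\eps<1/2$, and suppose that
$k\ge32d(n/\eps^2)^{1/\lfloor d/2\rfloor}$. With probability at least
\[
1-2^{-\eps^2\binom{k/32}{2\lfloor d/2\rfloor}}\ \ge\ 1-2^{-n^2/\eps^2},
\]
a random degree $d$ polynomial $f:\F_2^n\to\F_2$ is an $\eps$-extractor for
$(n,k)$-sumset sources.
\end{theorem}

This is \cite[Theorem 2]{AGMR25} with its unspecified constant equal to $32$. (For
$d=1$ the hypothesis is undefined, and for $\eps\ge1/2$ every function is an
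$\eps$-extractor.)

The only earlier proof that we know of is the original one. Its main step shows that
every sumset source is close to a convex combination of small sumset sources on which
$f$ takes independent values. That step uses the leftover hash lemma, a dependency
reversal lemma, a coupling through a random invertible matrix, and a comparison of
that matrix with a uniform one. Our proof needs none of these, and it never
approximates one distribution by another.

\paragraph{Earlier work}
Several ingredients are borrowed. The plan of finding a small sumset of full rank and
then taking a union bound is from \cite{AGMR25}, as is the use of a linear hash and
Hamming balls to certify the rank. Before that, Mrazovi\'c \cite{Mra16} passed to
small random subsets of similar bias in order to analyze a uniformly random function.
Choosing rows first and columns second is a standard move, in the spirit of
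K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST54}. Our interpolation lemma is a variant of
the rank bound for punctured Reed--Muller codes \cite{Wei91,KS05,BHL12}. Abbe,
Shpilka, and Wigderson \cite[Appendix B]{ASW15} already proved such a bound by hashing
onto a ball.

For Theorem~\ref{thm:single}, the moment identity and the use of polynomials of the
form (degree $d-1$) $\times$ (linear) come from \cite{BHL12}. Hashing the source is
from \cite{AGMR25}, and our first step is the collision computation behind the
leftover hash lemma \cite{HILL99}. Golovnev, Guo, Hatami, Nagargoje, and Yan
\cite{GGHNY24} proved a version of the theorem with larger error. Like them, we use
the rank bound to show that a fresh sample rarely depends on the earlier ones.

\subsubsection*{Organization}

Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:prelims} proves
the interpolation lemma. Sections~\ref{sec:single} and~\ref{sec:sumset} prove
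Theorems~\ref{thm:single} and~\ref{thm:sumset}, and neither depends on the other. The
whole proof of Theorem~\ref{thm:sumset} consists of Lemma~\ref{lem:interp},
Lemma~\ref{lem:grid}, and a union bound.

\section{Overview of our techniques}\label{sec:overview}

\paragraph{Small families}
An even moment of the bias equals the probability that every degree $d$ polynomial
sums to zero over a list of independent samples. Suppose that we know all of these
sums, together with a slightly compressed hash of each sample. Then linear algebra
recovers each sample whose hash is independent of the earlier hashes, in a suitable
sense. The other samples are rare. So a list with prescribed sums has a short
description, and is therefore unlikely.

\paragraph{Sumset sources}
Think of $(-1)^{f(x+y)}$ as a matrix with rows $x$ and columns $y$. Suppose that it is
biased on $\X\times\Y$. We want a biased $t\times t$ submatrix whose entries would be
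independent for a random $f$. Such a submatrix takes $2nt$ bits to specify and is
biased with probability $2^{-\Omega(\eps^2t^2)}$, so with high probability none exists
once $t\gg n/\eps^2$.

Our observation is that the rows can be chosen \emph{before} the columns. By
averaging, many rows are biased. Among them we pick $t$ that can be told apart by
degree $\lfloor d/2\rfloor$ polynomials in a short affine hash $L(x)$. By averaging
again, many columns are biased on these $t$ rows. The only compatibility we need
between rows and columns is that $L$ be constant on the columns, and the pigeonhole
principle provides it. Then $L(x+y)$ reveals the row $x$, and subtracting $x$ reveals
the column $y$. Each of these two steps costs degree $\lfloor d/2\rfloor$.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation}
For $B\subseteq[m]$, write $\one_B\in\F_2^m$ for its indicator vector and
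$z^B=\prod_{b\in B}z_b$. Let $\eval_r(z)$ be the column vector $(z^B)_{|B|\le r}$.
Composing a polynomial with an affine map does not raise its degree.

\paragraph{Binomial coefficients}
We write $\binom{m}{\le r}=\sum_{j=0}^r\binom mj$. For an integer $j\ge1$ and a real
$x\ge j$, the coefficient $\binom xj=x(x-1)\cdots(x-j+1)/j!$ lies between $(x/j)^j$
and $(ex/j)^j$.

\subsection{Probability}

\begin{fact}[Hoeffding \cite{Hoe63}]\label{fact:hoeffding}
The average of $N$ independent uniform signs exceeds $\eps$ in absolute value with
probability at most $2e^{-\eps^2N/2}$.
\end{fact}

\begin{fact}[Averaging]\label{fact:avg}
Let $\X$ be an $(n,k)$-source, let $h:\F_2^n\to[-1,1]$, and let $a,b\ge0$. If
$\E[h(\X)]\ge a+b$, then $h(x)>a$ for at least $b2^k$ points $x$.
\end{fact}
\begin{proof}
We have $h\le a+1[h>a]$, so $\Pr[h(\X)>a]\ge b$. Each point has probability at most
$2^{-k}$.
\end{proof}

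\subsection{Every large set supports interpolation}

\begin{lemma}[Interpolation]\label{lem:interp}
Let $m,r\ge0$ be integers, let $t=\lceil\frac12\binom{m}{\le r}\rceil$, and let
$S\subseteq\F_2^n$ have size at least $2^m$. There are points $x_1,\dots,x_t\in S$, an
affine map $L:\F_2^n\to\F_2^m$, and polynomials $p_1,\dots,p_t:\F_2^m\to\F_2$ of degree
at most $r$ such that
\[
p_i(L(x_j))=1[i=j]\qquad\text{for all }i,j\in[t].
\]
In particular, $\eval_r(x_1),\dots,\eval_r(x_t)$ are linearly independent.
\end{lemma}
\begin{proof}
Assume $|S|=2^m$. Under a uniformly random affine map $L$, the images of the points of
$S$ are uniform and pairwise independent. By inclusion--exclusion, each $u\in\F_2^m$
satisfies
\[
\Pr_L[u\in L(S)]\ge2^m\cdot2^{-m}-\tbinom{2^m}{2}\cdot2^{-2m}\ge1/2.
\]
So for some $L$, the image $L(S)$ contains at least half of the vectors of weight at
most $r$. Choose $x_1,\dots,x_t\in S$ with $L(x_i)=\one_{A_i}$, for distinct sets $A_i$
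of size at most $r$. Let $p_i(z)$ be the sum of $z^B$ over all $B\supseteq A_i$ with
$|B|\le r$. Then $p_i(\one_{A_j})$ is the parity of the number of sets $B$ with
$A_i\subseteq B\subseteq A_j$, and this number is odd exactly when $i=j$. The last
claim holds because $p_i(L(x))$ is a linear function of $\eval_r(x)$.
\end{proof}

\section{Random polynomials are unbiased on any fixed source}\label{sec:single}

We first bound a high moment of the bias, and then choose parameters.

\begin{lemma}[Moment bound]\label{lem:moment}
Let $d,s\ge1$ be integers with $3s\le k$, and let
$N=\lceil\frac12\binom{k-3s}{\le d-1}\rceil$. For every $(n,k)$-source $\X$, a random
degree $d$ polynomial $f$ satisfies $\E_f[\bias_\X(f)^{2N}]\le2^{(2-s)N}$.
\end{lemma}
\begin{proof}
\emph{Hashing.} Let $\ell=k-s$, and let $\X'$ be an independent copy of $\X$. On
average over linear maps $H:\F_2^n\to\F_2^\ell$, we have
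$\Pr[H\X=H\X']\le2^{-k}+2^{-\ell}\le2^{1-\ell}$. Fix an $H$ that meets this bound, and
put $\phi(x)=\eval_{d-1}(Hx)$. If $V$ is a subspace of dimension less than $N$, then by
Lemma~\ref{lem:interp} fewer than $2^{k-3s}$ points $u\in\F_2^\ell$ have
$\eval_{d-1}(u)\in V$. Cauchy--Schwarz gives
\begin{equation}\label{eq:rare}
\Pr[\phi(\X)\in V]\le\sqrt{2^{k-3s}\cdot2^{1-\ell}}\le2^{1-s}.
\end{equation}

\emph{Encoding.} We claim that for every matrix $M$, independent samples $x_i\sim\X$
satisfy
\begin{equation}\label{eq:anti}
\Pr\Big[\sum_{i=1}^N\phi(x_i)\,x_i^{\top}=M\Big]\le2^{(2-s)N}.
\end{equation}
Given a tuple $(x_1,\dots,x_N)$, let $V_i$ be the span of
$\phi(x_1),\dots,\phi(x_{i-1})$. Call $i$ \emph{old} if $\phi(x_i)\in V_i$, and
\emph{new} otherwise. The \emph{record} of the tuple is the list whose $i$th entry is
$(\text{old},x_i)$ or $(\text{new},Hx_i)$, accordingly.

Distinct solutions of the equation in \eqref{eq:anti} have distinct records. Indeed,
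the record determines every $\phi(x_i)$ and every old term of the sum. Together with
$M$, it therefore determines $\sum_{i\text{ new}}\phi(x_i)x_i^\top$. The new vectors
$\phi(x_i)$ are linearly independent, so this matrix determines the new $x_i$.

Give each new entry weight $2^{-k}$, and give the entry $(\text{old},x)$ weight
$\Pr[\X=x]$. The probability of a tuple is at most the product of the weights in its
record. The first $i-1$ entries determine $V_i$, so by \eqref{eq:rare} the possible
$i$th entries have total weight at most
\[
2^\ell\cdot2^{-k}+\Pr[\phi(\X)\in V_i]\le2^{-s}+2^{1-s}\le2^{2-s}.
\]
Summing over all records, one entry at a time, proves \eqref{eq:anti}.

\emph{The moment.} Expanding the power and averaging over $f$ first,
\begin{equation}\label{eq:moment}
\E_f[\bias_\X(f)^{2N}]=\Pr_{x_1,\dots,x_{2N}\sim\X}
\Big[\sum_{i=1}^{2N}p(x_i)=0\text{ for all $p$ of degree at most $d$}\Big].
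\end{equation}
Every entry of $\phi(x)x^\top$ is a polynomial of degree at most $d$ in $x$, so this
event implies $\sum_{i=1}^{2N}\phi(x_i)x_i^\top=0$. Fix the last $N$ samples and apply
\eqref{eq:anti}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Suppose first that $k<24$. The identity \eqref{eq:moment} with two samples shows that
$\E_f[\bias_\X(f)^2]$ is the collision probability of $\X$, which is at most $1/2$.
Hence $\Pr_f[|\bias_\X(f)|>2^{-1/4}]\le2^{-1/2}$. This suffices, since
$ck\le c2^k\le1/4$.

Now let $k\ge24$ and $s=4+\lfloor k/(6d)\rfloor$. Then $s\ge k/(6d)$, and
$3s=a+12\le k$ for an integer $0\le a\le k/(2d)$. By Lemma~\ref{lem:moment}, Markov's
inequality, and $s\ge4$,
\[
\Pr_f\big[|\bias_\X(f)|>2^{-s/8}\big]\le2^{sN/4}\cdot2^{(2-s)N}\le2^{-sN/4}.
\]
Since $s/8\ge ck/d$, it remains to bound $sN$ from below. Write
$b(j)=\binom{j}{\le d-1}$. A uniformly random subset of $[k]$ of size less than $d$
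contains each element with probability at most $d/k$, so
$b(k-a)\ge(1-ad/k)\,b(k)\ge b(k)/2$. Pascal's rule gives $b(j-1)\ge b(j)/2$, and hence
$N\ge\frac12b(k-a-12)\ge2^{-14}b(k)$. Also $\binom kd\le\frac kd\binom k{d-1}$, so
$\binom{k}{\le d}\le\frac{2k}{d}b(k)$. Altogether,
\[
\frac{sN}4\ge\frac{k}{24d}\cdot2^{-14}\cdot\frac{d}{2k}\binom{k}{\le d}
\ge c\binom{k}{\le d}.\qedhere
\]
\end{proof}

\section{Random polynomials are unbiased on all sumset sources}\label{sec:sumset}

Throughout this section, $r=\lfloor d/2\rfloor$. The following notion is called full
$\eval_d$-rank in \cite{AGMR25}.

\begin{definition}[Grid]
Two lists $x_1,\dots,x_t$ and $y_1,\dots,y_t$ of points in $\F_2^n$ form a
\emph{$t$-grid} if, for a random degree $d$ polynomial $f$, the $t^2$ bits
$f(x_i+y_j)$ are independent and uniform.
\end{definition}

Being a grid is a property of the points alone, and does not depend on any particular
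$f$.

\subsection{Every biased sumset source yields a biased grid}

\begin{lemma}\label{lem:grid}
Let $m\ge0$ be an integer with $\eps2^{k-1}\ge4^m$, and let
$t=\lceil\frac12\binom{m}{\le r}\rceil$. Suppose that $g:\F_2^n\to\{-1,1\}$ satisfies
$\E[g(\X+\Y)]\ge2\eps$ for two independent $(n,k)$-sources $\X,\Y$. Then some $t$-grid
has $\frac1{t^2}\sum_{i,j}g(x_i+y_j)>\eps$.
\end{lemma}
\begin{proof}
\emph{Rows.} By Fact~\ref{fact:avg}, the set
\[
S=\big\{x:\E[g(x+\Y)]>3\eps/2\big\}
\]
has at least $\eps2^{k-1}\ge2^m$ points. Apply Lemma~\ref{lem:interp} to $S$ to get
points $x_i$, an affine map $L:\F_2^n\to\F_2^m$, and polynomials $p_i$.

\emph{Columns.} Since every $x_i$ lies in $S$, the function
$y\mapsto\frac1t\sum_ig(x_i+y)$ has mean greater than $3\eps/2$ on $\Y$. By
Fact~\ref{fact:avg} again, the set
\[
T=\Big\{y:\tfrac1t\textstyle\sum_ig(x_i+y)>\eps\Big\}
\]
has at least $\eps2^{k-1}\ge4^m$ points. The map $L$ takes at most $2^m$ values, so it
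is constant on some $2^m$ points of $T$. Apply Lemma~\ref{lem:interp} to these to get
points $y_j$, an affine map $L'$, and polynomials $q_j$. Since every $y_j$ lies in
$T$, we have $\frac1{t^2}\sum_{i,j}g(x_i+y_j)>\eps$.

\emph{Independence.} The polynomial
\[
P_{ij}(z)=p_i\big(L(z+y_1)\big)\cdot q_j\big(L'(z+x_i)\big)
\]
has degree at most $2r\le d$. Evaluate it at $z=x_a+y_b$. As $L$ is affine and
$L(y_b)=L(y_1)$, we have $L(z+y_1)=L(x_a)$, so the first factor is $1[a=i]$. When
$a=i$, the second factor is $q_j(L'(y_b))=1[b=j]$. Thus $P_{ij}$ equals $1$ at
$(a,b)=(i,j)$ and $0$ at every other pair. The linear map
$f\mapsto(f(x_a+y_b))_{a,b}$ from polynomials of degree at most $d$ to
$\F_2^{t\times t}$ is therefore onto, so it sends a uniform $f$ to a uniform matrix.
\end{proof}

\subsection{A random polynomial has no biased grid}

\begin{proof}[Proof of Theorem~\ref{thm:sumset}]
Let $m=\lfloor k/3\rfloor$ and $t=\lceil\frac12\binom{m}{\le r}\rceil$. The hypothesis
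gives $k\ge64r(n/\eps^2)^{1/r}$. In particular $m\ge k/4\ge r$, and
\[
2^m\ \ge\ t\ \ge\ \tfrac12\Big(\frac{k}{4r}\Big)^r\ \ge\ \frac{8n}{\eps^2}.
\]
Hence $\eps/2\ge2^{-m}$, so $\eps2^{k-1}\ge2^{k-m}\ge4^m$ and Lemma~\ref{lem:grid}
applies.

If $f$ is not an $\eps$-extractor for $(n,k)$-sumset sources, use the lemma with
$g=(-1)^f$ or $g=-(-1)^f$. It gives a $t$-grid on which the average of $(-1)^f$ exceeds
$\eps$ in absolute value. There are at most $2^{2nt}$ such pairs of lists, and
$2nt+1\le3nt\le\frac38\eps^2t^2$. By Fact~\ref{fact:hoeffding} and a union bound, $f$
fails with probability at most
\[
2^{2nt}\cdot2e^{-\eps^2t^2/2}\ \le\ 2^{\frac38\eps^2t^2}\cdot2^{-\frac58\eps^2t^2}
\ =\ 2^{-\eps^2t^2/4}.
\]
Both bounds in the theorem now follow from
\[
\frac{t^2}{4}\ \ge\ \Big(\frac{k}{16r}\Big)^{2r}\ \ge\ \binom{k/32}{2r}
\ \ge\ \Big(\frac{k}{64r}\Big)^{2r}\ \ge\ \frac{n^2}{\eps^4}.\qedhere
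\]
\end{proof}

\section{Open problems}

Our proof leaves two questions of \cite{AGMR25} unanswered, and shows where the loss
occurs in each.
\begin{itemize}
\item Can the exponent $1/\lfloor d/2\rfloor$ in Theorem~\ref{thm:sumset} be lowered to
$1/(d-1)$, matching the lower bound of Cohen and Tal \cite{CT15}? Our union bound pays
$n$ bits for each row and each column, which forces both sides of the grid to be
longer than $n$.
\item Can constant degree achieve exponentially small error for sumset sources? Our
union bound needs grids of side at least $1/\eps^2$, while a grid has at most
$\binom{n}{\le d}$ entries. For recent progress on the related problem of two-source
extraction at any constant entropy rate, see \cite{Lew26,Li26}.
\end{itemize}

\end{document}
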